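\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ash}{\operatorname{arcsinh}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\bf SHARP CPT BOUNDS FROM CAUSALITY AND STABILITY}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine how much CPT violation in the mass spectrum is compatible with microscopic causality in a translation-invariant quantum field theory. If the energy is nonnegative for observers with boost factors up to $\gamma$, then every particle rest energy has an antiparticle partner within the factor $(\gamma+1)/(\gamma-1)$, and conversely. No other restriction on the two sets of rest energies exists. We also bound the CPT and Lorentz violation in the spectrum at every velocity, and the CPT-odd part of boson propagators, including those of unstable particles. The proofs use neither Lorentz invariance nor perturbation theory. Each bound is attained by terms of the type appearing in the Colladay-Kosteleck\'y extension of the standard model.
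\end{quote}

\section{INTRODUCTION}

A particle and its antiparticle have the same mass in any local, Lorentz-invariant quantum field theory with positive energy \cite{sw}. A measured mass difference would signal the failure of one of these assumptions, and Lorentz invariance is the usual candidate \cite{green}. Colladay and Kosteleck\'y \cite{ck} supplied the framework in which this possibility is now tested. They added CPT-odd terms with constant vector coefficients to the standard model, and showed for a free fermion that such terms can coexist with positive energy and microscopic causality. For a particle of mass $m$, the coefficients were taken on physical grounds to be of order $m^2/M$, with $M$ a large scale. The spectral analysis of the interacting theory was left open, because the K\"all\'en-Lehmann argument uses both broken symmetries.

Later work has clarified two limiting situations. For free fermions, Kosteleck\'y and Lehnert \cite{kl} found that small coefficients are harmless in ordinary frames, but that energy positivity or causality fails for highly boosted observers. Quantization with large coefficients is treated in Ref.\ \cite{klss}. For interacting theories, Borchers and Buchholz \cite{bb} and Bros and Epstein \cite{be} proved that causality and energy positivity for {\it all} observers force the mass shells and thresholds to be Lorentz invariant. Their hypothesis excludes the CPT-violating models just mentioned. The tensor structure of Lorentz-violating spectral representations has also been studied \cite{pot}, as have the constraints that causality without boost symmetry places on Green functions \cite{gf} and dispersion laws \cite{disp}. To our knowledge, no bound has been given that relates the particle and antiparticle spectra of an interacting theory stable for only a limited range of observers.

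The purpose of this paper is to find the best such bound. Suppose the energy is nonnegative for observers with boost factors up to $\gamma$. We prove that for each particle rest energy $m_+$ there is an antiparticle rest energy $m_-$ with
\begin{equation}
\frac{|m_+-m_-|}{m_++m_-}\le\frac1\gamma .
\label{rest}
\end{equation}
This holds for every point of the spectrum of every local operator, including excited bound states and the edges of continua. It is the zero-velocity case of a pair of inequalities that reduce to the Lorentz invariance of massive spectra \cite{bb,be} as $\gamma\to\infty$. A further inequality controls spectral weights, and so constrains resonances as well. All the constants are optimal. In particular, no interaction can produce a larger mass splitting at given $\gamma$ than the free model of Ref.\ \cite{ck}.

The classical tool for such questions is the Jost-Lehmann-Dyson representation \cite{jld,bms}. It applies when the spectral function vanishes in a single region bounded by two spacelike surfaces, so it gives access to the lowest threshold. The main new step here is a way to transfer a gap lying anywhere in the particle spectrum to the antiparticle spectrum, with the exact loss in width. Its ingredients, inversion in momentum space and continuation along analytic disks, are standard in this subject \cite{bb,be,bms}.

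Section II contains the free model and our assumptions. The spectral bounds are proved in sect.\ III and the propagator bound in sect.\ IV. Section V discusses the consequences for the standard-model extension, and sect.\ VI is a summary. One technical argument is placed in the appendix.

\section{BASICS}

Throughout, $v$ is a fixed speed with $0<v<1$, and
\begin{equation}
\gamma=\frac1{\sqrt{1-v^2}},\quad \beta=\gamma v,\quad
f(\theta)=\ash\frac{\cosh\theta}{\beta},\quad
g(\theta)=\ash\frac{\sinh\theta}{\gamma}.
\label{fg}
\end{equation}
The four-velocity with rapidity $\theta$ along the $z$ axis is $u_\theta=(\cosh\theta,0,0,\sinh\theta)$. Its transverse components are often omitted.

\subsection{Free Fermion Model}

The model of Ref.\ \cite{ck} has the field equation
\begin{equation}
(i\gamma^\mu\partial_\mu-a_\mu\gamma^\mu-b_\mu\gamma_5\gamma^\mu-m)\psi=0 .
\label{dirac}
\end{equation}
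This is a symmetric hyperbolic system with the usual principal part, so the field anticommutator vanishes outside the light cone \cite{kl}.

For $b_\mu=0$, particles and antiparticles lie on the mass hyperboloid shifted by $+a$ and $-a$, respectively. An observer with four-velocity $u$ sees lowest energies $m\pm a\cdot u$. The energy is therefore nonnegative for all observers with speed at most $v$ exactly when
\begin{equation}
\gamma|a^0|+\beta|\vec a|\le m .
\label{astab}
\end{equation}
The momentum $su_\theta$ with $s>0$ is on shell when $s=\kappa\exp[\pm\ash(a\cdot u_\theta/\kappa)]$, where $\kappa^2=m^2-a^2$. Two extreme cases of Eq.\ (\ref{astab}) give
\begin{equation}
a^\mu=(m/\gamma,0,0,0):\ \ s=\kappa e^{\pm f(\theta)};\qquad
a^\mu=(0,0,0,-m/\beta):\ \ s=\kappa e^{\pm g(\theta)} .
\label{extreme}
\end{equation}

A single $a_\mu$ can be removed by a field redefinition, but the same behavior arises from $b_\mu$, which cannot. For $a_\mu=0$, $b_\mu=(b_0,0,0,b_3)$, and momentum $p$ along $z$, the hamiltonian is
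\begin{equation}
H=\gamma^0\gamma^3(p-b_0\Sigma^3)+m\gamma^0-b_3\Sigma^3,\qquad \Sigma^3=\gamma_5\gamma^0\gamma^3 .
\label{bham}
\end{equation}
For each value of the conserved spin $\Sigma^3$, this is the $a_\mu$ model with $|a^0|=|b_3|$ and $|a^3|=|b_0|$. At general momentum $\vec k$, the squared energies are $k_\perp^2+(\sqrt{m^2+k_3^2}\pm b_3)^2$ if $b_0=0$, and $m^2+(|\vec k|\pm b_0)^2$ if $b_3=0$ \cite{ck}. These are at least $v^2\vec k^2$ when $|b_3|=m/\gamma$ and $|b_0|=m/\beta$, respectively. Both cases in Eq.\ (\ref{extreme}) thus occur as spin splittings in models stable for all observers with speed at most $v$.

\subsection{Assumptions}

We now drop the free-field equation. Assume that translations act unitarily, with generators $\hat P^\mu$ and an invariant vacuum. Let $A(x)$ be the translate of a bounded operator, or any component of a tempered field, elementary or composite. We make two physical assumptions.

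{\it Causality.} For one choice of sign and some $R\ge0$,
\begin{equation}
C(x)\equiv\langle0|A(x)A^\dagger(0)\mp A^\dagger(0)A(x)|0\rangle=0
\quad\hbox{for}\quad|\vec x|>|x^0|+R .
\label{caus}
\end{equation}
A point field has $R=0$.

{\it Stability.} The two observers with velocities $\pm v$ along the $z$ axis see no negative energy:
\begin{equation}
\hat P^0\pm v\hat P^3\ge0 .
\label{stab}
\end{equation}
If stability holds in all directions, the axis can be chosen freely.

Let $\rho_+$ and $\rho_-$ be the energy-momentum measures of $A^\dagger|0\rangle$ and $A|0\rangle$. We call their supports the particle and antiparticle spectra of $A$. Then
\begin{equation}
C(x)=\int d^4k\,e^{-ik\cdot x}\rho(k),\qquad \rho(k)=\rho_+(k)\mp\rho_-(-k).
\end{equation}
The sets of invariant masses that occur at rapidity $\theta$ are
\begin{equation}
\cM_\pm(\theta)=\{s>0:\ su_\theta\in\supp\rho_\pm\}.
\end{equation}
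In particular, $\cM_\pm(0)$ are the sets of rest energies.

\subsection{Analyticity}

By Eq.\ (\ref{caus}), $C$ has bounded spatial support at each time. Hence $\rho$ can be restricted to fixed $k_\perp=(k^1,k^2)$ or to fixed $\vec k$. The restrictions are tempered distributions that depend continuously on the fixed variables. Write $P=(E,p)=(k^0,k^3)$. At fixed $k_\perp$ we obtain a distribution $\rho(P)$ that vanishes for $|E|<v|p|$. It is also {\it causal}, meaning that it is tempered and its Fourier transform is supported in $|z|\le|t|+R$.

Splitting this transform with a smooth step function of $t$ expresses $\rho(P)$ as the difference of the boundary values of two functions, holomorphic in the tubes
\begin{equation}
\cT_\pm=\{P:\ \pm\im E>|\im p|\}.
\end{equation}
We use two classical theorems. By the {\it edge-of-the-wedge theorem} \cite{sw}, the two functions are parts of one function $F$, holomorphic on an open set $\cU$ containing both tubes and every real point outside $\supp\rho$. By the {\it double-cone theorem} \cite{dc}, a causal distribution that vanishes near a timelike segment vanishes in the open double cone whose tips are the ends of the segment.

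\section{PARTICLE AND ANTIPARTICLE SPECTRA}

\subsection{Spectral Bounds}

\result{Theorem 1}{Assume Eqs.\ (\ref{caus}) and (\ref{stab}), and let $s'\in\cM_\pm(\theta')$. For every $\theta$ there are $s_1\in\cM_\mp(\theta)$ and $s_2\in\cM_\pm(\theta)$ with
\begin{align}
|\ln(s_1/s')|&\le f(\theta)+f(\theta'),\label{cpt}\\
|\ln(s_2/s')|&\le|g(\theta)-g(\theta')|.\label{lor}
\end{align}}

The first inequality limits CPT violation and the second limits Lorentz violation. The two models (\ref{extreme}) give equality in Eqs.\ (\ref{cpt}) and (\ref{lor}), respectively, for all $\theta$ and $\theta'$. Since $e^{2f(0)}=(\gamma+1)/(\gamma-1)$, the case $\theta=\theta'=0$ of Eq.\ (\ref{cpt}) is Eq.\ (\ref{rest}). The case $\theta=0$ of Eq.\ (\ref{lor}) also takes a simple form. For each point $(E,0,0,p)$ of the particle spectrum with $E>|p|$, there is a rest energy $m_0\in\cM_+(0)$ such that
\begin{equation}
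|E^2-p^2-m_0^2|\le\frac{2m_0|p|}{\gamma}.
\label{shell}
\end{equation}

For rest energies the theorem has a converse. Take two closed subsets of $(0,\infty)$ such that each point of either has a partner in the other obeying Eq.\ (\ref{rest}). Choose countably many such pairs $(m_+^j,m_-^j)$ whose members are dense in the two sets. For each pair take an independent field $\psi_j$ obeying Eq.\ (\ref{dirac}), with $m=(m_+^j+m_-^j)/2$, $a^0=(m_+^j-m_-^j)/2$, and no other coefficients. Condition (\ref{astab}) holds, and a spinor component of $\sum_j2^{-j}\psi_j$ has the given sets as $\cM_\pm(0)$. Equation (\ref{rest}) therefore characterizes the possible pairs of rest spectra.

Theorem 1 follows from a statement about gaps in two dimensions.

\result{Proposition}{Let $\rho(P)$ be causal and vanish for $|E|<v|p|$. Let $s'>0$, and take either
\[
\hbox{\rm(a)}\ \ P_*=-s'u_{\theta'},\ \ L=f(\theta)+f(\theta'),\qquad\hbox{or}\qquad
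\hbox{\rm(b)}\ \ P_*=s'u_{\theta'},\ \ L=|g(\theta)-g(\theta')|.
\]
If the segment $\{e^\lambda s'u_\theta:|\lambda|\le L\}$ misses $\supp\rho$, then $P_*\notin\supp\rho$.}

To obtain the theorem, suppose the segment misses the four-dimensional support of $\rho$. The segment is compact, so this remains true after small changes of $s'$, $\theta'$, and $k_\perp$. The proposition then shows that the restrictions to all small $k_\perp$ vanish on a common neighborhood of $P_*$. Thus $P_*$ lies outside the four-dimensional support. The contrapositive, applied to $\rho(k)$ and to $\rho(-k)$, is Theorem 1.

The proposition can also be applied directly at $k_\perp=0$. It then separates the spin states in an axially symmetric theory, and it is saturated by the $b_\mu$ models (\ref{bham}). The rest of this section proves it, in units with $s'=1$. We may assume $L>0$, since otherwise the segment is the point $P_*$.

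\subsection{Folding Momentum Space}

Set $\sigma=E^2-p^2$. The inversion $\iota P=P/\sigma$ exchanges the tubes, fixes $P_*$, and preserves both the segment and the region $|E|<v|p|$. We identify $P$ with $\iota P$ by means of the map
\begin{equation}
\pi(P)=[T:X:Y]=[2E:2p:1+\sigma]
\end{equation}
into the complex projective plane. Pairs $(X,Y)$ refer to the affine chart $T=1$. With each point associate the quadratic
\begin{equation}
Q(y)=(T-X)y^2-2Yy+(T+X).
\end{equation}
At $\pi(P)$ its roots are $y_1=E+p$ and $y_2=1/(E-p)$, and $\iota$ exchanges them. A holomorphic function invariant under $\iota$ is symmetric in the roots, so it is a holomorphic function of $\pi(P)$.

Let $\cU'$ consist of the points with $\sigma\ne0$ for which both $P$ and $\iota P$ lie in $\cU$. On this set define
\begin{equation}
F_1=F+F\circ\iota,\qquad F_2=\frac{E}{\sigma-1}\,(F-F\circ\iota).
\label{f12}
\end{equation}
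Both functions are invariant under $\iota$. The second has no pole, because $\iota$ fixes every point with $\sigma=1$. Hence $F_j=\Phi_j\circ\pi$, with $\Phi_j$ holomorphic on the open set $\cV=\pi(\cU')$.

Let $\Delta$ be the real open disk $X^2+Y^2<1$. Its points correspond to the positive definite quadratics. Put $h_0=\pi(e^Lu_\theta)$. The set $\cV$ contains the following points.

\begin{itemize}
\item[(V1)] {\it The disk $\Delta$, and all nonreal points of every real line that meets $\Delta$.} Such a point has $Q=Q_o+\zeta Q_1$, where $Q_o$ is positive definite, $Q_1$ is real, and $\zeta$ is zero or nonreal. No root can be real or infinite, since $Q_o$ would vanish there. Scaling $\zeta$ to zero shows that one root lies in each half-plane. The two preimages therefore lie in $\cT_+$ and $\cT_-$.

\item[(V2)] {\it All real points with $v|X|>|T|$.} Here the roots are real, finite, and nonzero. Both preimages are real and satisfy $|E|<v|p|$.

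\item[(V3)] {\it The real segment $[o,h]$, for every $o\in\Delta$ and every real $h$ near $h_0$.} The hypothesis of the proposition persists for some $L_1>L$. By the double-cone theorem, $\rho$ vanishes wherever $y_1$ and $y_2$ both lie in $I=(e^{\theta-L_1},e^{\theta+L_1})$. The quadratic of $h_0$ has roots $e^{\theta\pm L}$ and positive leading coefficient. It is positive outside $I$, and so are the quadratics of $h$ and of all points of $[o,h]$. Each of these is therefore either positive definite or has both roots in $I$.
\end{itemize}

The point $q=\pi(P_*)$ lies on the unit circle bounding $\Delta$. Our task is to continue the $\Phi_j$ to it.

\subsection{Continuation Along an Ellipse}

Call an ellipse {\it inscribed} if it is tangent to both lines $X=\pm1/v$. It has the form
\begin{equation}
X=v^{-1}\sin\phi,\qquad Y=c_0+c_1\sin\phi+c_2\cos\phi,\qquad c_2>0 .
\label{ell}
\end{equation}
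Its upper and lower arcs are the parts with $\cos\phi>0$ and $\cos\phi<0$.

\result{Lemma}{Let $\Phi$ be holomorphic on an open set $\cV$ satisfying {\rm(V1)} and {\rm(V2)}. On an inscribed ellipse, let $o\in\Delta$ lie on the lower arc and $h$ on the upper arc, with $[o,h]\subset\cV$ and $X_o\ne X_h$. Let $q\ne h$ be a point of the ellipse on the unit circle, with $X_q\ne X_o$. Let $n$ be whichever of $o$, $h$ lies on the same arc as $q$. Suppose the tangent at $q$, directed along the arc toward $n$, points strictly out of $\Delta$. Then some function holomorphic near $q$ agrees with $\Phi$ on an open subset of $\Delta$ having $q$ in its closure.}

We first introduce a family of complex ellipses. Let $Y=\ell(X)$ be the line through $o$ and $h$, and replace $Y$ by $Z=\pm[Y-\ell(X)]$. The complexified ellipse is parametrized bijectively by the slope $\mu=Z/(X-X_o)$ of the chord from $o$. The value $\mu=0$ gives $h$, and $\mu=\infty$ gives the point $o'$ of the upper arc with $X=X_o$. Choose the sign of $Z$ so that $0<\mu<\infty$ is the part of the upper arc between $h$ and $o'$. The rational function $X(\mu)$ has degree two, and real $\mu$ already cover $[-1/v,1/v]$ twice. Consequently,
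\begin{equation}
X(\mu)\notin[-1/v,1/v]\quad\hbox{for nonreal }\mu .
\label{cover}
\end{equation}
For complex $\tau$, define in the $(X,Z)$ coordinates
\begin{equation}
\Gamma(\tau,\mu)=(X(\mu),\ \tau Z(\mu)).
\end{equation}
As a map into the projective plane, $\Gamma$ is holomorphic for all finite $\tau$ and all $\mu$, because the ellipse avoids the point $T=X=0$. For $\tau\ne0$, the point $\Gamma(\tau,\mu)$ lies on the line through $o$ with slope $w=\tau\mu$.

Two sets of these points belong to $\cV$. First, let $\tau$ be nonreal and let $w$ be real or infinite. If $w=0$, the point is $h$. If $w=\infty$, it is nonreal and (V1) applies. Otherwise $\mu$ is nonreal, and either the point is nonreal and (V1) applies, or it is real and (V2) applies by Eq.\ (\ref{cover}).

Second, let $\tau=0$, and let $\re\mu\ge0$ or $\mu=\infty$. The point lies on the line through $o$ and $h$. For $0\le\mu\le\infty$ it lies in $[o,h]$, and for nonreal $\mu$ it is again covered by (V1) or (V2). By compactness, $\Gamma(\tau,\mu)\in\cV$ for all these $\mu$ when $|\tau|$ is small.

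Now set $\Psi(\tau,w)=\Phi(\Gamma(\tau,w/\tau))$, and regard the extended real $w$ axis as a circle by a Cayley transformation. By the first observation, the Fourier coefficients of $\Psi$ on this circle are holomorphic for $\im\tau>0$. For $\tau=i\epsilon$ with small $\epsilon>0$, the half-plane $\im w\ge0$ is $\re\mu\ge0$. The second observation then shows that the negative Fourier coefficients vanish for these $\tau$. They must vanish for all $\im\tau>0$. The Cauchy integral thus defines a function $\Psi_+$, holomorphic for $\im\tau>0$, $\im w>0$, with continuous boundary values $\Psi$ at real $w$. Starting from $\tau=-i\epsilon$ gives in the same way a function $\Psi_-$ for $\im\tau<0$, $\im w<0$.

Next we examine the neighborhood of $q$, where $\tau=1$ and $w=\mu_q\ne0,\infty$. Since $|X_q|<1/v$, we have $X'(\mu_q)\ne0$. The derivative of $\Gamma(\tau,w/\tau)$ with respect to $w$ is tangent to the ellipse and has $X$ component $X'(\mu_q)$. The derivative with respect to $\tau$ lies along the chord through $o$ and has $X$ component $-\mu_qX'(\mu_q)$. These vectors are independent, so $(\tau,w)$ are local coordinates, real at real points.

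Write the $\tau$ derivative as $k_1(o-q)$, and the $w$ derivative as $k_2$ times the unit tangent toward $n$. Comparing $X$ components shows that $k_1k_2$ has the sign of
\begin{equation}
-\mu_q(X_o-X_q)(X_n-X_q).
\end{equation}
This quantity is positive. On the lower arc, $n=o$ and $\mu_q<0$. On the upper arc, $n=h$, and $\mu_q>0$ exactly when $X_q$ lies between $X_h$ and $X_o$. Since $o-q$ points into $\Delta$ and the tangent points out, the $\tau$ and $w$ derivatives of $X^2+Y^2$ have opposite signs. Near $q$, the unit circle is therefore a real-analytic graph $\tau=\tau_0(w)$ with $\tau_0'>0$. The disk is the side $\eta[\tau-\tau_0(w)]>0$, for some sign $\eta=\pm1$.

Take a small polydisk in $\cV$ centered at a point of $\Delta$ in this chart. There $\Psi_\pm$ and $\Phi$ have the same values at real $w$, so they agree wherever both are defined. The three functions thus combine into a single holomorphic function $\widehat\Psi$. Consider the analytic disks
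\begin{equation}
\tau=\tau_0(w)+\eta\,[(w-\mu_q)^2+\xi],\qquad|w-\mu_q|\le\delta,
\label{disks}
\end{equation}
with $\delta>0$ and $\xi\ge0$ small. Because $\tau_0'>0$, the imaginary parts of $\tau$ and $w$ have the same sign on them. Their real points lie in $\Delta$, except for $q$ itself at $\xi=0$, $w=\mu_q$. Hence $\widehat\Psi$ is holomorphic near every point of these disks other than $q$.

Use Eq.\ (\ref{disks}) to pass to coordinates $(\xi,w)$, and form the Cauchy integral of $\widehat\Psi$ over $|w-\mu_q|=\delta$. It is holomorphic near $(0,\mu_q)$. For small $\xi>0$ and real $w$ it equals $\Phi$. This proves the lemma.

\subsection{Choice of the Ellipse}

The required ellipse comes from the mass shells (\ref{extreme}). Write a real timelike momentum as $e^\lambda u$, where $u$ is a unit vector of either time orientation. Put $l(u)=l_0u^0+l_1u^3$, with $(l_0,l_1)=(1/\beta,0)$ in case (a) and $(0,1/\gamma)$ in case (b). Consider the curve
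\begin{equation}
\sinh(\lambda+\alpha)=l(u),\qquad\sinh\alpha=l(P_*).
\label{hyp}
\end{equation}
It passes through $P_*$. Since $\alpha=-f(\theta')$ in case (a) and $\alpha=g(\theta')$ in case (b), it meets the ray through $u_\theta$ at $|\lambda|=L$.

We have $\pi(e^\lambda u)=[u^0:u^3:\cosh\lambda]$, and in this normalization $X^2+Y^2-T^2=\sinh^2\lambda$. The image of the curve (\ref{hyp}) therefore lies on the conic
\begin{equation}
(X^2+Y^2-1)\cosh^2\alpha=(l_0+l_1X-Y\sinh\alpha)^2,
\label{con1}
\end{equation}
which contains $q$ and $h_0$. Completing the square in $Y$ gives
\begin{equation}
[Y+(l_0+l_1X)\sinh\alpha]^2=[(l_0+l_1X)^2+1-X^2]\cosh^2\alpha .
\end{equation}
In both cases the right side is a positive multiple of $1-v^2X^2$, so the conic is an inscribed ellipse. By Eq.\ (\ref{con1}), it encloses $\Delta$ and touches the unit circle at
\begin{equation}
q=(\tanh\theta',\ \mp\sech\theta'),\qquad q'=(-\tanh\theta',\ -\sech\theta'),
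\end{equation}
where the upper sign refers to case (a). For $|X|<1$ the upper arc has $Y>0$ and the lower arc has $Y<0$. Thus $h_0$ is on the upper arc and $q'$ is on the lower arc. In case (a), assume for now that $\theta'\ne0$, so that $q$ and $q'$ are distinct points of the lower arc. In case (b), $q$ and $h_0$ are distinct points of the upper arc.

Add to $Y$ in Eq.\ (\ref{ell}) a small positive multiple of a trigonometric polynomial $d(\phi)$ of degree at most one, with
\begin{equation}
d(\phi_q)=0,\qquad d'(\phi_q)=\pm1,\qquad d(\phi_{q'})=1 .
\end{equation}
These three linear conditions can be met, because a nonzero polynomial of this kind has at most two zeros counted with multiplicity. The new ellipse is inscribed and crosses the unit circle at $q$. Its lower arc enters $\Delta$ near $q'$. Choose $h$ on it near $h_0$, and choose $o\in\Delta$ on it near $q'$ with $X_o\ne X_h,X_q$. Then $[o,h]\subset\cV$ by (V3). One of the two signs of $d'(\phi_q)$ makes the tangent at $q$ toward $n$ point out of $\Delta$. The lemma now continues $\Phi_1$ and $\Phi_2$ to $q$.

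Composing the continuations with $\pi$ gives holomorphic functions on a small ball about $P_*$. A point of $\Delta$ close to $q$ has one preimage in each tube, and both lie in this ball. The intersection of the ball with each tube is convex, so the continuations agree with $F_1$ and $F_2$ on both intersections. Since $E\ne0$ near $P_*$, Eq.\ (\ref{f12}) shows that $F=\frac12[F_1+(\sigma-1)F_2/E]$ extends holomorphically to the ball. Its two boundary values coincide there, and so $P_*\notin\supp\rho$.

There remains case (a) with $\theta'=0$. The hypothesis survives small changes of $s'$ and $\theta'$, so $\rho$ vanishes near $P_*$ except possibly on the line $p=0$. Apply the double-cone theorem to a short segment parallel to this line, close enough that its double cone contains $P_*$. This completes the proof of the proposition and of Theorem 1.

\section{PROPAGATORS}

A resonance lies inside a continuum, so its mass is invisible in the support of $\rho$. To treat it we need a bound on spectral weights. Let $A$ be a Bose field with $R=0$, and set $k_\perp=0$. For real $p$ and nonreal $E$, its propagator is
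\begin{equation}
D(E,p)=\int\frac{\rho(\omega,p)\,d\omega}{\omega-E}.
\label{prop}
\end{equation}
We assume that no subtraction is needed. More precisely, $\rho(\cdot,p)$ is a measure for each $p$, and
\begin{equation}
\varepsilon(\tau)\equiv\sup_p\int\frac{|\rho(\omega,p)|\,d\omega}{|\omega-i\tau|}\to0
\quad\hbox{as }\tau\to\infty .
\label{unsub}
\end{equation}
This holds for a canonical scalar field with an energy gap, because then $\omega\rho\ge0$ and $\int\omega\rho\,d\omega$ is a constant. It also holds for any conventional massive scalar field whose unsubtracted K\"all\'en-Lehmann integral converges.

For $\im E>0$, the particle and antiparticle propagators at rest are $D_\pm(E)=D(\pm E,0)$. They are equal for a scalar field in a CPT-invariant theory. Define the smeared spectral weights
\begin{equation}
N_\pm(E)=\frac{\im[ED_\pm(E)]}{\im E}=\int\frac{\omega\rho(\omega,0)\,d\omega}{|\omega\mp E|^2}\ge0 .
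\end{equation}

\result{Theorem 2}{For such a field, Eqs.\ (\ref{caus}), (\ref{stab}), and (\ref{unsub}) imply
\begin{equation}
|D_+(E)-D_-(E)|\le\frac2\beta\sqrt{N_+(E)N_-(E)},\qquad\im E>0 .
\label{pb}
\end{equation}}

The constant is optimal at every $E$. Consider the scalar lagrangian $|(i\partial-a)\varphi|^2-m^2|\varphi|^2$ with $a^\mu=(m/\gamma,\vec0)$. Its CPT-odd part has the form of the Higgs term in Ref.\ \cite{ck}. Here $D_\pm^{-1}=\kappa^2\pm2\kappa E/\beta-E^2$ and $N_\pm=(\kappa^2+|E|^2)|D_\pm|^2$, so equality holds whenever $|E|=\kappa$. Some condition like (\ref{unsub}) is also necessary. If $\varphi$ is an ordinary free field, then $A=(i\partial_t+m)\varphi$ has $D_+\ne D_-$, although the theory is stable for all observers.

The proof starts from a fact established in the appendix. The function (\ref{prop}) extends holomorphically to both tubes and to the real region $|E|<v|p|$, and
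\begin{equation}
\im[(E\pm vp)D(E,p)]\ge0\quad\hbox{in }\cT_+ .
\label{pick}
\end{equation}
The opposite inequality holds in $\cT_-$.

Let $\Theta$ be the complex $\theta$ plane modulo $2\pi i$, cut along the four rays $\im\theta=\pm\pi/2$, $|\tanh\re\theta|\ge v$. The principal branch of $g$ in Eq.\ (\ref{fg}) is holomorphic on $\Theta$. It satisfies $|\im g|<\pi/2$, and $|\im g|$ tends to $\pi/2$ at the cuts. Define
\begin{equation}
K(\lambda,\theta)=e^\lambda\cosh g(\theta)\;D(e^\lambda u_\theta).
\end{equation}
Let $\chi(\theta)$ be the distance from $\im\theta$ to the nearest multiple of $\pi$. For $|\im\lambda-\pi/2|<\pi/2-\chi(\theta)$, the momentum $P=e^\lambda u_\theta$ lies in one of the tubes. For $\im\lambda=\chi(\theta)=\pi/2$ with $\theta\in\Theta$, it is real and has $|E|<v|p|$. So $K$ is holomorphic near all these points.

Moreover, $\im K\ge0$ at these points. The factor $e^\lambda\cosh g$ is a square root of $E^2-v^2p^2$. In $\cT_+$, continuity from $\theta=0$ shows that it is the geometric mean of $E+vp$ and $E-vp$ lying in the upper half-plane. It is therefore a positive linear combination of them, and Eq.\ (\ref{pick}) applies. In $\cT_-$ the same argument works with $-(E\pm vp)$. The real momenta follow by continuity.

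Let $B$ be $K$ composed with any M\"obius map of the upper half-plane onto the unit disk. We claim that $B$ extends, with $|B|\le1$, to the domain
\begin{equation}
|\im\lambda-\pi/2|+|\im g(\theta)|<\pi/2,\qquad\theta\in\Theta .
\label{dom}
\end{equation}
This extension is of the Jost-Lehmann-Dyson type \cite{jld,bms}. We give a direct derivation. For a positive integer $j$ and real $k$, set
\begin{equation}
\tilde B_j(k,\theta)=\int dr\,e^{-ikr}\left[B(\lambda,\theta)^je^{-\lambda^2}\right]_{\lambda=r+i\pi/2}.
\end{equation}
This is holomorphic on $\Theta$. Shifting the contour gives $|\tilde B_j|\le c\,e^{-|k|(\pi/2-\chi)}$ with an absolute constant $c$. On the part of $\Theta$ with $0\le\im\theta\le\pi$ we have $\im g\ge0$. There the function $\tilde B_j\,e^{|k|(\pi/2+ig)}$ is bounded, and its modulus is at most $c$ on the two boundary lines and at the cuts. The maximum principle for bounded functions, with the same argument in the other half of $\Theta$, yields
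\begin{equation}
|\tilde B_j(k,\theta)|\le c\,e^{-|k|(\pi/2-|\im g|)} .
\end{equation}
Fourier inversion extends $B^je^{-\lambda^2}$ to the domain (\ref{dom}), with a bound at each point that is independent of $j$. Taking $j=1$ extends $B$, and letting $j\to\infty$ gives $|B|\le1$.

The map $\theta\mapsto g$ is a two-sheeted covering of the strip $|\im g|<\pi/2$. The sheets are exchanged by $\theta\to i\pi-\theta$. They meet at $\theta=\pm i\pi/2$, where $\tanh g=\pm i/\beta$. As in Myrberg's classical example of a two-sheeted disk, we square the difference between the sheets:
\begin{equation}
J=\tfrac14[B(\lambda,\theta)-B(\lambda,i\pi-\theta)]^2 .
\end{equation}
This is a holomorphic function of $x_\pm=e^{\lambda\pm g}$, which by Eq.\ (\ref{dom}) range independently over the upper half-plane. It satisfies $|J|\le1$ and vanishes where $\tanh g=\pm i/\beta$.

Fix $E=|E|e^{i\vartheta}$ with $0<\vartheta<\pi$, and restrict $J$ to the disk
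\begin{equation}
x_\pm=|E|\left(\cos\vartheta+i\sin\vartheta\,\frac{1\pm e^{i\vartheta}\zeta}{1\mp e^{i\vartheta}\zeta}\right),\qquad|\zeta|<1 .
\end{equation}
On it,
\begin{equation}
\tanh g=\frac{x_+-x_-}{x_++x_-}=\frac{2i\zeta\sin\vartheta}{1-\zeta^2}.
\end{equation}
Hence $J$ vanishes at $\zeta=\pm\zeta_0$, where $0<\zeta_0<1$ and $2\zeta_0/(1-\zeta_0^2)=1/(\beta\sin\vartheta)$. The Schwarz lemma gives $|J|\le\zeta_0^2$ at $\zeta=0$.

At $\zeta=0$ the two values of $K$ are $K_\pm=ED_\pm(E)$. If either is real, then $B$ is constant by the maximum principle, and $D_+=D_-$. Otherwise, choose the M\"obius map so that $K_\pm$ go to opposite points $\pm B_0$. Then $|B_0|\le\zeta_0$, and invariance of the hyperbolic distance gives
\begin{equation}
\frac{|K_+-K_-|}{2\sqrt{\im K_+\im K_-}}=\frac{2|B_0|}{1-|B_0|^2}\le\frac1{\beta\sin\vartheta}.
\end{equation}
Since $\im K_\pm=|E|N_\pm\sin\vartheta$, this is Eq.\ (\ref{pb}).

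\section{STANDARD-MODEL EXTENSION}

The theorems constrain physical spectra and full propagators. They therefore apply to any causal completion of the standard-model extension that meets our assumptions, whatever its interactions and higher-dimensional operators.

One consequence is a derivation of the suppression assumed in Ref.\ \cite{ck}. Let $m_\pm>0$ be the lowest rest energies for some operator, and let $m$ be their mean. By Theorem 1 they obey Eq.\ (\ref{rest}). Suppose stability persists up to the boost $\gamma=M/m$ that raises the energy $m$ to the large scale $M$. Then
\begin{equation}
|m_+-m_-|\le\frac{2m^2}{M}.
\end{equation}
Conversely, an observed splitting in a causal theory implies negative-energy states for some observer at every $\gamma>2m/|m_+-m_-|$. The conflict found for free fermions in Ref.\ \cite{kl} cannot be postponed beyond this boost by any causal interaction. Equation (\ref{shell}) gives a similar conclusion for a modified dispersion law, for either sign of the modification and whether it is CPT even or odd.

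The field redefinitions of Ref.\ \cite{ck} replace $\hat P^\mu$ by $\hat P^\mu-a^\mu\hat Q$, where $\hat Q$ is a conserved internal charge. They multiply the correlator of a field of definite charge by a plane wave, and so preserve Eq.\ (\ref{caus}). The bounds hold for every such choice, provided the masses and $\gamma$ refer to the same generators.

The meaning of Theorem 2 for an unstable boson can be illustrated in the single-pole approximation, although this approximation is no part of the theorem. Put $D_\pm\approx1/[2m(\Lambda_\pm-E)]$, where $\Lambda_\pm$ are the complex masses. Take $\re E=m$, with $\im E$ large compared with the widths and small compared with $m$. Equation (\ref{pb}) then reduces to $|\Lambda_+-\Lambda_-|\lesssim2m/\beta$, a joint bound on the mass and width differences.

Some limitations should be noted. We have not constructed an interacting four-dimensional theory. Electrically charged states have no local interpolating fields in the physical Hilbert space. The proposition uses no positivity of the metric, however, so it applies to charged fields in a local gauge whenever their correlators have the two stated support properties. Condition (\ref{unsub}) excludes operators that need subtractions, such as quark bilinears, so Theorem 2 describes mesons only when they are represented by fields obeying it. Multiplicities of levels and scattering amplitudes have not been considered.

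\section{SUMMARY}

We have shown that causality, together with stability for a limited range of observers, enforces approximate CPT and Lorentz symmetry of the mass spectrum. The bounds are given in Eqs.\ (\ref{cpt}) and (\ref{lor}). At rest they reduce to Eq.\ (\ref{rest}), which is necessary and sufficient for two sets to occur as particle and antiparticle spectra. For bosons needing no subtraction, Eq.\ (\ref{pb}) bounds the CPT-odd part of the full propagator. The free CPT-violating models of Colladay and Kosteleck\'y attain all three bounds, so they are extremal among all causal theories with the same range of stable observers.

\section*{APPENDIX: POSITIVITY IN THE TUBE}

Here we prove the properties of $D$ used in sect.\ IV. For real $p$ and $\im E=\tau>0$, we have $|\omega-iτ|\le|\omega-E|+|\re E|\le\sqrt2\,|E||\omega-E|/\tau$. Hence
\begin{equation}
|D(E,p)|\le\sqrt2\,\varepsilon(\tau)\,|E|/\tau .
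\label{growth}
\end{equation}
Let $C(t,z)$ be the commutator at $k_\perp=0$. Convolve it in time with a smooth probability density supported in $|t|\le\delta$, and call the result $C_\delta$. This multiplies $\rho$ by a rapidly decreasing function of $\omega$, bounded by one and tending to one as $\delta\to0$. On $\im E=\tau$, the corresponding propagator is proportional to the Fourier transform of $e^{-\tau t}C_\delta$ restricted to $t\ge0$. It obeys Eq.\ (\ref{growth}), and by dominated convergence it tends to $D$ as a tempered distribution. Thus $D$ is the Fourier-Laplace transform of a distribution supported in $t\ge|z|$. It extends holomorphically to $\cT_+$ and is polynomially bounded on each set $\im E-|\im p|\ge\tau$.

Every point with $\im E-|\im p|>\tau$ lies on a half-plane
\begin{equation}
P=P_0+(i\tau,0)+\zeta u,\qquad\im\zeta\ge0,
\label{half}
\end{equation}
with $P_0$ real and $u$ real and future timelike. The Phragm\'en-Lindel\"of theorem applied to $D/E$ on these half-planes extends Eq.\ (\ref{growth}) to all such points. Since $\varepsilon(\tau)\le\varepsilon(1)/\tau$ for $\tau\le1$, the function $D$ has a distributional boundary value. Complex conjugation gives the corresponding statements in $\cT_-$. By Eq.\ (\ref{prop}) the two boundary values differ by $2\pi i\rho$. The edge-of-the-wedge theorem therefore continues $D$ through the real region $|E|<v|p|$.

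Stability gives $(\omega\pm vp)\rho(\omega,p)\ge0$. For real $p$ and $\im E>0$, it follows that
\begin{equation}
\im[(E\pm vp)D]=\im E\int\frac{(\omega\pm vp)\rho(\omega,p)\,d\omega}{|\omega-E|^2}\ge0 .
\end{equation}
Let $G(\zeta)$ be the restriction of $(E\pm vp)D$ to the half-plane (\ref{half}). Then $\im G\ge0$ on the real axis, and $G=O(|\zeta|^2)$. On the rays $\arg\zeta=\pi/3$ and $2\pi/3$ we may use Eq.\ (\ref{growth}) with $\tau$ proportional to $|\zeta|$. Condition (\ref{unsub}) then gives $G=o(|\zeta|)$ on them.

For $\epsilon>0$, the function $\exp[i(G+\epsilon\zeta)]$ is consequently bounded on these two rays and on the real axis. It has order at most two in three sectors of opening $\pi/3$. By the Phragm\'en-Lindel\"of theorem it is bounded in the half-plane, and hence bounded by one. Letting $\epsilon\to0$ gives $\im G\ge0$, which proves Eq.\ (\ref{pick}).

\renewcommand{\refname}{REFERENCES}
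\begin{thebibliography}{99}

\bibitem{sw}
R.F.\ Streater and A.S.\ Wightman, {\it PCT, Spin and Statistics, and All That} (Benjamin, New York, 1964). Fourier-Laplace transforms and the edge-of-the-wedge theorem are treated in chapter 2.

\bibitem{green}
O.W.\ Greenberg, Phys.\ Rev.\ Lett.\ {\bf 89}, 231602 (2002). For a critical discussion, see M.\ D\"utsch and J.M.\ Gracia-Bond\'{\i}a, arXiv:1204.2654.

\bibitem{ck}
D.\ Colladay and V.A.\ Kosteleck\'y, Phys.\ Rev.\ D {\bf 55}, 6760 (1997).

\bibitem{kl}
V.A.\ Kosteleck\'y and R.\ Lehnert, Phys.\ Rev.\ D {\bf 63}, 065008 (2001), hep-th/0012060.

\bibitem{klss}
V.A.\ Kosteleck\'y, R.\ Lehnert, M.\ Schreck, and B.\ Seradjeh, arXiv:2412.19733.

\bibitem{bb}
H.-J.\ Borchers and D.\ Buchholz, Commun.\ Math.\ Phys.\ {\bf 97}, 169 (1985).

\bibitem{be}
J.\ Bros and H.\ Epstein, Phys.\ Rev.\ D {\bf 65}, 085023 (2002), hep-th/0204118.

\bibitem{pot}
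R.\ Potting, Phys.\ Rev.\ D {\bf 85}, 045033 (2012), arXiv:1112.5739; M.\ Cambiaso, R.\ Lehnert, and R.\ Potting, Phys.\ Rev.\ D {\bf 90}, 065003 (2014), arXiv:1401.7317.

\bibitem{gf}
L.\ Hui, A.\ Nicolis, A.\ Podo, and S.\ Zhou, JHEP {\bf 07}, 188 (2025), arXiv:2502.04215; P.\ Creminelli, A.\ Longo, B.\ Salehian, and A.\ Zahed, JHEP {\bf 06}, 135 (2026), arXiv:2512.10843. Positivity properties of the kind in Eq.\ (\ref{pick}) are familiar for passive systems; see the latter paper.

\bibitem{disp}
M.P.\ Heller, A.\ Serantes, M.\ Spali\'nski, and B.\ Withers, Phys.\ Rev.\ Lett.\ {\bf 130}, 261601 (2023); P.\ Creminelli, M.\ Mancini, and W.P.\ McBlain, arXiv:2611.17407; E.\ Pajer and B.\ Salehian, arXiv:2611.38176.

\bibitem{jld}
R.\ Jost and H.\ Lehmann, Nuovo Cimento {\bf 5}, 1598 (1957); F.J.\ Dyson, Phys.\ Rev.\ {\bf 110}, 1460 (1958).

\bibitem{bms}
J.\ Bros, A.\ Messiah, and R.\ Stora, J.\ Math.\ Phys.\ {\bf 2}, 639 (1961).

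\bibitem{dc}
H.-J.\ Borchers, Nuovo Cimento {\bf 19}, 787 (1961); V.S.\ Vladimirov, {\it Methods of the Theory of Functions of Many Complex Variables} (MIT Press, Cambridge, 1966); A.\ Kolm and B.\ Nagel, Commun.\ Math.\ Phys.\ {\bf 8}, 185 (1968).

\end{thebibliography}
\end{document}
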